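\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Integers $n$ for which $\phi(n)$ divides $\sigma(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A25, 11N25, 11N36}

\begin{abstract}
An integer $n$ is called balanced if Euler's function $\phi(n)$ divides the sum of divisors $\sigma(n)$. We prove that there are infinitely many balanced numbers. In fact, for some $c>0$ and all large $x$, there are at least $x^c$ squarefree ones up to $x$. Moreover, the integers $k$ for which $\sigma(n)=k\phi(n)$ has infinitely many solutions have positive lower density. The main analytic inputs are a recent Type II estimate of OpenAI for shifted primes and a theorem of Fouvry and Radziwi\l\l{} on unbalanced convolutions.
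\end{abstract}

\maketitle

\section{Introduction}

A positive integer $n$ is \emph{balanced} if $\phi(n)\mid\sigma(n)$. Examples are easy to find: the sequence begins $1,2,3,6,12,14,15,30,35,42$. If $2^p-1$ is a Mersenne prime, then $n=2^{p-2}(2^p-1)$ is balanced, with $\sigma(n)=4\phi(n)$ when $p>2$ (see \cite{OEIS}). So one expects infinitely many balanced numbers, but to our knowledge this has not been proved.

Earlier results limit the number of solutions. Broughan and Delbourgo \cite{BD} showed that there are $O(x\exp(-\frac12\sqrt{\log x}))$ balanced numbers up to $x$, and that only finitely many squarefree ones have a given number of prime factors. Solutions with at most three prime factors were studied further by Broughan and Zhou \cite{BZ}. Ford, Luca and Pomerance \cite{FLP} proved that $\phi(a)=\sigma(b)$ has infinitely many solutions, but there $a$ and $b$ may be built from different primes.

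When the arguments are equal, one must control $p-1$ and $p+1$ for the same prime $p$, and little is known about their joint factorization. It was shown only recently that each has the larger greatest prime factor for a positive proportion of primes; see \cite{Zh}. The pigeonhole method of Erd\H os \cite{E35} produces many integers with a common value of $\sigma(n)/\phi(n)$, but it does not make this value an integer.

\begin{thm}\label{thm1}
There are infinitely many balanced numbers. More precisely, there is a constant $c>0$ such that for all large $x$, at least $x^c$ squarefree integers $n\le x$ satisfy $\phi(n)\mid\sigma(n)$.
\end{thm}

We can also keep the quotient fixed, and prescribe it up to a bounded factor.

\begin{thm}\label{thm2}
For every $w$ there is a positive integer $D$ with the following property. For each positive integer $k$ there is a divisor $d$ of $D$ such that
\[
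\sigma(n)=kd\,\phi(n)
\]
has infinitely many squarefree solutions $n$ with no prime factor $\le w$. In particular, the integers which equal $\sigma(n)/\phi(n)$ for infinitely many $n$ have positive lower density.
\end{thm}

Both theorems depend on a Type II estimate from OpenAI's preprint \cite{OA}. We quote it as Lemma \ref{typeII} and do not reprove it. It is used only in the proof of Lemma \ref{main}.

Section \ref{sec:primes} contains the estimates for primes. Section \ref{sec:chains} contains the main construction, and the theorems are proved in Section \ref{sec:proofs}. Some open questions are listed in Section \ref{sec:further}.

For a prime $p$ and a finite set of primes $\cA$, put
\[
g(p)=\frac{p+1}{p-1},\qquad g(\cA)=\prod_{p\in\cA}g(p).
\]
Then $g(\cA)=\sigma(n)/\phi(n)$ for $n=\prod_{p\in\cA}p$. We begin with a set for which $g(\cA)$ has about the desired size. We then adjoin primes of very small reciprocal sum so as to cancel unwanted prime factors, from the largest downward. Martin \cite{Ma} and Croot \cite{Cr} use a similar order of elimination for Egyptian fractions.

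Each cancellation introduces smaller primes, and their exponents could grow beyond what the remaining primes can cancel. To prevent this, we show that a bounded number of factors $g(p)$ can produce a large power of a chosen prime, with a cofactor on which a given additive function is suitably small. Applying this to the gradient of a convex function of the exponents keeps all the exponents under control.

\section{Primes in progressions}\label{sec:primes}

The letters $p,q,\ell,Q$ denote primes. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, $\tau(n)$ for the number of divisors, and $v_q(r)$ for the exponent of $q$ in a positive rational $r$. The $z$-smooth part of $n$ is its largest divisor composed of primes $\le z$. For a set $\cS$ of positive integers, put
\[
H(\cS)=\sum_{n\in\cS}\frac1n .
\]
Implied constants may depend on parameters that have been declared fixed.

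Let $L=\log x$, $W=\exp(L^{0.24})$ and $V(t)=\prod_{p\le t}(1-1/p)$. Given $0.1<a_1<\dots<a_\nu<0.2$, let $\cP_i$ be the set of primes in $[\exp(L^{a_i}),\exp(2L^{a_i})]$, and let $\cP$ be the union of these sets. Let $\omega_i(h)$ be the number of primes in $\cP_i$ dividing $h$, and put
\[
\cW(h)=\prod_{i=1}^{\nu}\omega_i(h)\,2^{1-\omega_i(h)}\in[0,1].
\]

\begin{lem}[{\cite[Theorem 3.1]{OA}}]\label{typeII}
Fix $b,B>0$. Fix $\nu$ sufficiently large in terms of $b$ and $B$, and fix $a_1,\dots,a_\nu$. Suppose that $M,N\ge x^b$, $MN\asymp x$, and $I\subset[M,2M]$ is an interval. Let $|\beta_n|\le1$, with $\beta_n=0$ unless $n\in[N,2N]$ and $P^-(n)>W$. Let $|F(h)|\le1$ and $F(ph)=F(h)$ for all $h$ and all $p\in\cP$. Then
\[
\sum_{m\in I}\sum_n\Bigl(1_{m\text{ prime}}-\frac{1_{P^-(m)>W}}{V(W)\log m}\Bigr)\beta_nF(mn-1)\cW(mn-1)\ll xL^{-B}.
\]
\end{lem}

This is the case of the cited theorem with damping parameter $\frac12$ and no twist $m^{iv}$. We have dropped from the weight the constant factor $\prod_iH(\cP_i)^{-1}$, which tends to $(\log2)^{-\nu}$.

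\begin{lem}\label{typeI}
Fix $\eps,B>0$. Suppose that $MN/2\le x\le4MN$ and $x^\eps\le N\le x^{1/1000}$. Let $\alpha_m$ and $\beta_n$ be bounded by $1$ and supported on $(M,2M]$ and $(N,2N]$. Assume that for every fixed $B'$, all intervals $I$, all $r\ge1$ and all coprime $c,d$,
\begin{equation}\label{SW}
\sum_{\substack{n\in I,\ (n,r)=1\\ n\equiv c\ (d)}}\beta_n-\frac1{\phi(d)}\sum_{\substack{n\in I\\ (n,dr)=1}}\beta_n\ll\tau(r)NL^{-B'}.
\end{equation}
Then
\[
\sum_{d\le x^{0.51}}\Bigl|\sum_{\substack{x<mn\le2x\\ mn\equiv-1\ (d)}}\alpha_m\beta_n-\frac1{\phi(d)}\sum_{\substack{x<mn\le2x\\ (mn,d)=1}}\alpha_m\beta_n\Bigr|\ll xL^{-B}.
\]
If the condition $x<mn\le2x$ is dropped and the sum is restricted to $d\le x^{0.4}$, then $-1$ may be replaced by any reduced class depending on $d$.
\end{lem}

\begin{proof}
The first assertion follows from Fouvry and Radziwi\l\l{} \cite[Corollary 1.1(i)]{FR}, since $\frac{17}{36}-\frac{11}{12}\cdot0.51>0.004$. The second is the Bombieri--Vinogradov theorem for convolutions \cite[Theorem 17.4]{IK}.
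\end{proof}

The next lemma prescribes nearly all of $p-1$ while retaining a little control of $p+1$. For related work on primes in a fixed class to almost all large moduli, see \cite{TP}.

\begin{lem}\label{main}
There is an absolute constant $C_0\ge1$ with the following property. Fix $\eps>0$, let $Y$ be large, and let $Y^\eps\le A\le Y^{1/1000}$. Let $\cM$ be a set of integers in $(Y,Y^2]$ with no prime factor $\le A$, such that $H(\cM)\ge\eps$. Let $\cE$ be a set of odd primes $\le Y^{1/100}$ with $H(\cE)\ge C_0$. Then the primes
\[
p=am+1,\qquad m\in\cM,\quad\sqrt A<a\le A,
\]
for which $p+1$ has a prime factor in $\cE$ have reciprocal sum $\gg_\eps1$.
\end{lem}

\begin{proof}
Let $b$ be a small absolute constant, to be chosen below. Fix $\nu$ and the $a_i$ as in Lemma \ref{typeII} with $B=20$. Let $M$ and $x$ be powers of $2$ with
\begin{equation}\label{box}
Y/2\le M\le Y^2,\qquad 2\sqrt A\le x/M\le A/2,
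\end{equation}
and put $\cM_1=\cM\cap(M,2M]$. Let $F(h)=1$ if the quotient of $h$ by its $A$-smooth part lies in $\cM_1$, and let $F(h)=0$ otherwise. The primes in $\cP$ are less than $A$, so $F$ satisfies the hypothesis of Lemma \ref{typeII}. Put
\[
w(n)=F(n-1)\cW(n-1)1_{x<n-1\le2x}.
\]
Thus $w(n)=\cW(a)$ if $n-1=am\in(x,2x]$ with $m\in\cM_1$, and $w(n)=0$ otherwise. Such a representation is unique, and it has $\sqrt A<a\le A$.

We first find the distribution of $w$ in progressions. Let $\kappa_0$ be the mean of the periodic function $\cW$. Since $\cW=1$ on integers with exactly one prime factor from each $\cP_i$, we have $\kappa_0\gg1$. For fixed $B$, any interval $I\subset[1,2x/M]$ and any class $c$ modulo any $d$, we claim that
\begin{equation}\label{Wap}
\sum_{a\in I,\ a\equiv c\ (d)}\cW(a)=\frac{\kappa_0|I|}{d}+O\Bigl(\frac xML^{-B}\Bigr).
\end{equation}
This is trivial if $d>L^B$. Otherwise $d$ has no prime factor in $\cP$. Write $\cW(a)=\sum_{e\mid a}\rho(e)$. Here $|\rho(e)|\le\tau(e)$, the function $\rho$ is supported on squarefree products of primes in $\cP$, and $\kappa_0=\sum_e\rho(e)/e$. The conditions $e\mid a$ and $a\equiv c\pmod d$ hold for $|I|/(de)+O(1)$ values of $a\in I$. We use this when $e\le A^{1/10}$. The larger $e$ are negligible, since Rankin's trick with exponent $L^{-0.2}$ gives $\sum_{e>A^{1/10}}|\rho(e)|/e\ll\exp(-L^{0.7})$. This proves \eqref{Wap}.

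By M\"obius inversion, \eqref{Wap} gives \eqref{SW} for $\cW$ on each of the two dyadic intervals making up $(x/(2M),2x/M]$. Put $S=\kappa_0xH(\cM_1)$. For $d\le x$, only $O(M/A)$ members of $\cM_1$ share a factor with $d$. Hence \eqref{Wap} also gives
\[
\sum_{(n-1,d)=1}w(n)=\frac{\phi(d)}dS+O(\tau(d)xL^{-B}).
\]
By Lemma \ref{typeI},
\begin{equation}\label{level}
\sum_{d\le x^{0.51}}\Bigl|\sum_{d\mid n}w(n)-\frac Sd\Bigr|\ll xL^{-10}.
\end{equation}

Next we count primes. Let $z=x^b$. All but $O(x/z)$ of the integers $n\le2x+1$ with $P^-(n)>z$ are squarefree, so
\[
\sum_{P^-(n)>z}w(n)\log n=T_0+T_1+T_2+O(xL/z),
\]
where $T_0=\sum_pw(p)\log p$ and
\[
T_1=\sum_{z<p\le\sqrt x}\log p\sum_{\substack{p\mid n\\ P^-(n)>z}}w(n),\qquad
T_2=\sum_{\substack{l>1\\ P^-(l)>z}}\ \sum_{p>\sqrt x}w(pl)\log p.
\]
Apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $x^{0.009}$, using \eqref{level} for the remainders. With $\Delta=e^{-0.009/b}$, we get
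\begin{align*}
\sum_{P^-(n)>z}w(n)\log n&=(1+O(\Delta))SV(z)L+O(xL^{-9}),\\
T_1&=(\tfrac12-b+O(\Delta))SV(z)L+O(xL^{-9}).
\end{align*}
The constants in $O(\Delta)$ are absolute, because the density in \eqref{level} is $1/d$.

In $T_2$ we have $z<l\le3\sqrt x$. We claim that replacing $1_{m\text{ prime}}\log m$ by $1_{P^-(m)>W}/V(W)$ in the inner sum changes $T_2$ by $O(xL^{-8})$. Split the range of $l$ into $O(L^{11})$ intervals $(N,N(1+L^{-10})]$. On each of them, replace the condition $x<ml-1\le2x$ by $x<mN\le2x$. In all, this affects $O(xL^{-9})$ pairs $(m,l)$, each of weight $O(L)$. By partial summation and Lemma \ref{typeII}, each interval now contributes $O(xL^{-19})$ to the difference, which proves the claim.

Dropping the condition $m>\sqrt x$ and applying the fundamental lemma to the primes up to $W$, we obtain
\[
T_2\le(1+o(1))S\sum_{\substack{1<l\le3\sqrt x\\ P^-(l)>z}}\frac1l+O(xL^{-8}).
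\]
Let $\omega$ be Buchstab's function \cite[Ch.~III.6]{Te}, and let $v=1/(2b)$. The last sum is
\[
\int_1^v\omega(t)\,dt+o(1)=(v+1)\omega(v+1)-1+o(1)
=(\tfrac12+b)V(z)L-1+O(\Delta/b).
\]
Here we used Mertens' theorem and the fact that $\omega(t)$ differs from its limit by $O(e^{-t})$. On combining our estimates, the terms in $V(z)L$ cancel, leaving
\[
T_0\ge(1-O(\Delta/b))S-O(xL^{-8}).
\]
We choose $b$ so small that this implies
\begin{equation}\label{primes}
\sum_pw(p)\ge\frac S{2L}-O(xL^{-8}).
\end{equation}

It remains to bound the weight of those $p$ for which $p+1$ has no prime factor in $\cE$. Consider all products $h=am$ with $m\in\cM_1$ and $x/(2M)<a\le2x/M$, weighted by $\cW(a)$. Their total weight is $(1+o(1))S'$, where $S'=\frac32\kappa_0x\,\#\cM_1/M\le3S$. As above, the second part of Lemma \ref{typeI} shows that reduced classes modulo $d\le x^{0.4}$ have weight $S'/d$, with total error $O(xL^{-B})$ for any fixed $B$. By Cauchy's inequality and the trivial bound $O(x/d)$, this remains true when the errors are multiplied by $\tau(d)$.

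Sieve out the class $-1$ for every prime up to $x^{1/100}$, and also the class $-2$ for every prime in $\cE$. The remaining weight is at most
\[
C e^{-H(\cE)}S/L+O(xL^{-8})
\]
with $C$ absolute. Take $C_0$ so large that $Ce^{-C_0}\le\frac14$. Since $w\le1$, it follows from \eqref{primes} that the support of $w$ contains at least $S/(4L)-O(xL^{-8})$ primes of the required kind. Their reciprocal sum is at least $\kappa_0H(\cM_1)/(12L)-O(L^{-8})$.

Different pairs $(M,x)$ give different primes. For each $M$ there are $\asymp_\eps\log Y$ values of $x$ satisfying \eqref{box}, and $L\asymp\log Y$. Summing over $M$ and $x$ proves the lemma.
\end{proof}

We also need primes for which $g(p)$ contains a given prime power. Let $M$ be $1$ or a prime power, and let $e=\pm1$. Put
\[
\cX=\{X<p\le2X: M\mid p+e\},\qquad Z=\frac{X}{\phi(M)\log X}.
\]
For $p\in\cX$, define $(n_+,n_-)$ to be $((p+1)/M,\,p-1)$ if $e=1$, and $(p+1,\,(p-1)/M)$ if $e=-1$. Thus $g(p)=M^en_+/n_-$.

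\begin{lem}\label{upper}
There is an absolute constant $C_1\ge1$ such that the following hold whenever $0<\xi\le\frac1{10}$, $M\le X^{\xi/2}$ and $X$ is large in terms of $\xi$.
\begin{enumerate}
\item[(a)] For any set of primes $\cD$, the number of $p\in\cX$ such that $n_+n_-$ has a prime factor in $\cD$ is at most $C_1(\xi+H(\cD)/\xi)Z$.
\item[(b)] For $2\le z\le X^{1/10}$ and $t>1$, the number of $p\in\cX$ such that the $z$-smooth part of $n_+n_-$ exceeds $t$ is at most $C_1Z\log z/\log t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d$ be a prime power. Each of the conditions $d\mid n_\pm$ confines $p$ to at most one class, to the modulus $dM$ or $dM/2$. By the Brun--Titchmarsh inequality, it holds for $O(Z/(\xi d))$ primes if $d\le X^{1-\xi}$, and for $O(Z/d)$ primes if $d\le\sqrt X$.

If $P^+(n_\pm)>X^{1-\xi}$, then $n_\pm$ has no prime factor in $(3X^\xi,\sqrt X]$. By Brun's sieve in the progression $-e$ modulo $M$, this happens for $O(\xi Z)$ primes $p$. This proves (a).

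The logarithms of the $z$-smooth parts have sum
\[
\ll Z\sum_{\ell\le z}\sum_{j\ge1}\frac{\log\ell}{\ell^j}+z\sqrt X\log X\ll Z\log z,
\]
where the second term is the trivial bound for the powers $\ell^j>\sqrt X$. This proves (b).
\end{proof}

A lower bound for $\#\cX$ must allow for exceptional zeros. By Page's theorem, there is a constant $c_0>0$ such that for $y\ge3$, at most one primitive character of conductor $\le y$ has an $L$-function vanishing in $(1-c_0/\log y,1)$, and any such character is real. For $c_0$ small enough we also have the following form of Gallagher's theorem \cite{Ga}.

\begin{lem}[{\cite[Lemma 2.4]{FLP}}]\label{Gal}
For every $\eps>0$ there is an $\alpha>0$ such that for large $X$,
\[
\sum_{\substack{3\le m\le X^\alpha\\ m\ne m_0}}\ \sum_{\substack{\chi\bmod m\\ \text{primitive}}}\Bigl|\sum_{n\le X}\Lambda(n)\chi(n)\Bigr|\le\eps X.
\]
Here $m_0$, if it exists, is the conductor of the character whose $L$-function vanishes in $(1-c_0/\log X^\alpha,1)$.
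\end{lem}

Let $\cQ(y)$ be the set of primes $q\le y$ such that no real primitive character with conductor a power of $q$ has an $L$-function vanishing in $(1-c_0/\log y,1)$. Then $\cQ(y)\subset\cQ(2y)$. For large $y$, at most one prime $q_*\le y$ is missing from $\cQ(y)$. Since $L(1,\chi)\ne0$, this prime tends to infinity with $y$.

\begin{lem}\label{lower}
There are absolute constants $\kappa\in(0,1]$ and $u_0$ with the following property. Let $y$ be large, $u\ge u_0$ and $X\ge y^{2u}$. Let $M\le y^2$ be a power of a prime $q\in\cQ(2y)$. Let $\cD$ be a set of odd primes $\le X^{1/u}$ with $H(\cD)\le C_0$. Then, after at most three primes are deleted from $\cD$, there are at least $\kappa Z$ primes $p\in\cX$ such that $p-1$ has no prime factor in $\cD$.
\end{lem}

\begin{proof}
Let $j$ be a large odd integer and let $\eps$ be small, both in terms of $C_0$. Take $\alpha$ from Lemma \ref{Gal}, and put $u_0=(j+1)\max(10,1/\alpha)$. Apply that lemma at $X$ and at $2X$. This gives at most two exceptional conductors, and neither is a power of $q$, since $X^\alpha\ge2y$. Delete from $\cD$ the prime $q$ and, for each exceptional conductor, one of its prime factors other than $q$.

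If $d$ is a product of at most $j$ distinct primes from the remaining set, then $Md\le\min(X^\alpha,X^{1/10})$, and no exceptional conductor divides $Md$. Hence
\[
\sum_{p\in\cX,\ d\mid p-1}\log p=(1+O(\eps))\frac X{\phi(M)\phi(d)}.
\]
We have $\sum_{\ell\in\cD}1/(\ell-1)\le2C_0$. By Bonferroni's inequalities, the sum of $\log p$ over the required primes is at least
\[
\frac X{\phi(M)}\Bigl(\prod_{\ell\in\cD}\Bigl(1-\frac1{\ell-1}\Bigr)-\frac{(2C_0)^{j+1}}{(j+1)!}-O(\eps e^{2C_0})\Bigr).
\]
The product is at least $e^{-4C_0}$, so the lemma follows for suitable $j$ and $\eps$.
\end{proof}

\section{Prime chains and the cancellation of a prime power}\label{sec:chains}

Let $\Gamma(y)$ be the group of positive rationals generated by $\cQ(y)$. Progressions with large moduli contain few primes, so we set some primes aside for them. An interval $(X,2X]$ with $X=2^{2^i}$ is called \emph{reserved}, and so are the primes in it. The reserved primes exceeding $y$ have reciprocal sum $O(1/\log y)$.

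\begin{lem}\label{block}
There are positive absolute constants $\gamma,\eps_0,K,R$ such that the following holds for all large $y$. Let $\cU$ be a set of primes such that
\begin{equation}\label{U}
H(\cU\cap(y,y^K])\le\eps_0,\qquad\#(\cU\cap(X,2X])\le\sqrt X
\end{equation}
for every reserved interval $(X,2X]$. Let $f$ be a real, completely additive function on the positive rationals, with $|f(q)|\le\log q$ for all $q$.

Then there is a $\lambda\in[-1,1]$ with the following property. For every power $M\le y^2$ of a prime in $\cQ(2y)$ and each $e=\pm1$, there is a set of primes $G$, disjoint from $\cU$, such that
\begin{enumerate}
\item[(i)] $\#G\le R$, $G\subset(y^{1+\gamma/2},y^K]$, and every reserved prime in $G$ exceeds $y^{10}$;
\item[(ii)] $g(G)=M^es$, where $s\in\Gamma(y)$ and $f(s)\le\lambda\log s+\frac1{50}\log y$.
\end{enumerate}
\end{lem}

\begin{proof}
Define in turn
\begin{gather*}
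\xi=\frac\kappa{10C_1},\qquad\theta=\frac\kappa{1000C_1},\qquad u=\lceil\max(u_0,2/\xi)\rceil,\qquad I=\lceil C_0/\xi^2\rceil,\\
K=1200(4u)^I,\qquad\eta=e^{-C_0}/200.
\end{gather*}
Let $J$ be the least integer with $(1+\eta/4)^J\ge K/2$, and put
\[
R=\lceil(1+K/\theta)K^{J+1}\rceil,\qquad\gamma=\min\Bigl(\frac\eta4,\frac1{400RK}\Bigr).
\]
If no $\eps_0$ works, there is a sequence of counterexamples $(y,\cU,f)$ with $y\to\infty$ and $H(\cU\cap(y,y^K])\to0$. We work along this sequence, and call a set \emph{negligible} if its reciprocal sum tends to $0$.

\medskip
\emph{The choice of $\lambda$.}
Let $\lambda$ be the infimum of the real $t$ such that, for every fixed $\eps>0$, the set $\{y^\eps<q\le y:f(q)>t\log q\}$ is negligible. Then $|\lambda|\le1$. Define a completely additive function $F$ by
\[
F(q)=f(q)-\lambda\log q\quad(q\le y),\qquad F(q)=0\quad(q>y).
\]
We have $|F(q)|\le2\log q$. By a diagonal argument, there is a $z=y^{o(1)}$ with $z\ge2$ such that
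\begin{equation}\label{bad}
\{z<q\le y:F(q)>\gamma\log q\}
\end{equation}
is negligible.

On the other hand, for some fixed $\eps_1>0$, the primes in $(y^{\eps_1},y]$ with $F(q)>-\gamma\log q$ do not form a negligible set. After passing to a subsequence, we may choose a set $\cB$ of these primes with
\[
H(\cB)\gg1,\qquad\cB\subset(y',y'^{3/2}],\qquad y^{\eps_1}\le y'\le y.
\]
The number $\eps_1$ and this implied constant may depend on the sequence. For each term of the sequence, take $M$ and $e$ for which no set $G$ exists with our $\lambda$. We shall construct such a set when $y$ is large.

Call $p\in(y,y^K]$ \emph{free} if $p\notin\cU$, $p$ is not reserved, and $q_*\nmid p^2-1$. (Conditions on $q_*$ are omitted if there is no such prime.) Apply Lemma \ref{upper} on dyadic intervals, with modulus $1$ and with its parameter $\xi$ arbitrarily small. It shows that for any negligible set of primes $\cD$,
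\begin{equation}\label{typical}
\parbox{0.82\textwidth}{all $p\in(y,y^K]$ outside a negligible set are free and are such that $p+1$ has no prime factor in $\cD$ and has $z$-smooth part at most $y^\gamma$.}
\end{equation}

\medskip
\emph{Primes in the numerator.}
We use chains of primes that avoid a thin exceptional set; compare \cite[\S3]{FLP}. Put $y_j=y^{(1+\eta/4)^j}$. We define sets $\cG_0\subset\dots\subset\cG_J$, where $\cG_j$ consists of primes $\le y_j$. An integer is \emph{$j$-good} if all its prime factors lie in $\cG_j$ and its $z$-smooth part is at most $y^\gamma$.

Let $\cG_0$ be the set of primes $\le y$ outside \eqref{bad}. To form $\cG_j$, add to $\cG_{j-1}$ each $Q\in(y_{j-1},y_j]$ for which there are at least $R$ free primes $p$ with
\begin{equation}\label{descent}
p=aQ+1,\qquad y^{\gamma/2}<a\le y^\gamma,\qquad p+1\text{ is $(j-1)$-good}.
\end{equation}

We claim that the primes $\le y_j$ outside $\cG_j$ form a negligible set. This holds for $j=0$. Suppose that it holds for $j-1$, but that the set $\cM$ of primes in $(y_{j-1},y_j]$ outside $\cG_j$ has $H(\cM)\gg1$ along a subsequence. Apply Lemma \ref{main} with $Y=y_{j-1}$, $A=y^\gamma$, and $\cE$ the set of primes in $(Y^\eta,Y^{1/100}]$. This is allowed, since $H(\cE)=C_0+\log2+o(1)$.

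We obtain primes $p=aQ+1$ with $Q\in\cM$ and with reciprocal sum $\gg1$. They satisfy $p+1\le Y^{1+\eta}\le y^K$, and $p+1$ has a prime factor in $\cE$. Hence $P^+(p+1)\le Y$. By \eqref{typical}, all but a negligible set of them are free and satisfy \eqref{descent}. But each $Q\in\cM$ has fewer than $R$ such primes, so their reciprocal sum is at most $Ry^{-\gamma/2}H(\cM)=o(1)$. This contradiction proves the claim.

We now write \emph{good} for $J$-good. Divisors of good integers are good, and every good $n\le y^K+1$ satisfies
\begin{equation}\label{Fgood}
F(n)\le\gamma\log n+2\gamma\log y\le2K\gamma\log y.
\end{equation}

\medskip
\emph{Primes in the denominator.}
From now on let $Y=y^{K/6}$ and $k=\lceil\log Y/\log y'\rceil$. Let $\cM$ be the set of products of $k$ primes from $\cB$, with repetition allowed. Then $\cM\subset(Y,Y^2]$. Since $k$ is bounded, $H(\cM)\ge H(\cB)^k/k!\gg1$. Every $m\in\cM$ satisfies
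\begin{equation}\label{Fm}
P^+(m)\le y,\qquad F(m)\ge-K\gamma\log y.
\end{equation}
Call $Q$ \emph{available} if there are at least $R$ free primes $p$ with
\begin{equation}\label{supply}
Q\mid p+1,\qquad p+1\text{ good},\qquad p=am+1,\quad m\in\cM,\quad a\le y^\gamma.
\end{equation}
Let $\cE$ be the set of odd primes $\le Y^{1/100}$ which are not available. We claim that for large $y$,
\begin{equation}\label{HE}
H(\cE)<C_0.
\end{equation}
If this fails along a subsequence, apply Lemma \ref{main} with $A=y^{\min(\gamma,\eps_1)}$. It gives primes $p=am+1$ with reciprocal sum $\gg1$, for each of which $p+1$ has a factor $Q\in\cE$. They satisfy $p+1\le y^{K/2}\le y_J$. By \eqref{typical}, all but a negligible set of them are free and satisfy \eqref{supply}. But by the definition of $\cE$ there are at most $RY^{1/100}$ such primes, and all exceed $Y$. This contradiction proves \eqref{HE}.

\medskip
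\emph{A prime containing $M$.}
Put $X_0=y$, and let $X_i$ be the least number of the form $2^{2^n}$ which is at least $X_{i-1}^{2u}$. The intervals $(X_i^{1/u},3X_i]$, $1\le i\le I$, are disjoint, and $3X_I\le3y^{(4u)^I}\le Y^{1/100}$. By \eqref{HE}, we may choose $X=X_i$ with
\[
H(\cE\cap(X^{1/u},3X])\le\xi^2.
\]
Note that $M\le y^2\le X^{1/u}\le X^{\xi/2}$. Lemma \ref{lower}, applied to $\cE\cap(y^\theta,X^{1/u}]$, gives $\kappa Z$ primes of $\cX$.

From these we discard any $p$ for which $n_+n_-$ is divisible by $q_*$, by one of the at most three primes deleted in Lemma \ref{lower}, by a prime in $\cE\cap(X^{1/u},3X]$, or by a prime $\le y_J$ outside $\cG_J$. These primes have reciprocal sum at most $\xi^2+o(1)$. By Lemma \ref{upper}(a), we lose at most $(\kappa/5+o(1))Z$ values of $p$.

We also discard $p$ if the $y^\theta$-smooth part of $n_+n_-$ exceeds $y^{1/200}$, if its $z$-smooth part exceeds $y^\gamma$, or if $p\in\cU$. By Lemma \ref{upper}(b) and \eqref{U}, we again lose at most $(\kappa/5+o(1))Z$ values. Thus some prime $p_0\notin\cU$ remains. It satisfies
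\[
g(p_0)=M^e\frac{n_+}{t\,Q_1\cdots Q_h},
\]
where $n_+$ is good, $t\le y^{1/200}$ is a positive integer, and the $Q_i$ are available primes exceeding $y^\theta$. In particular $h\le K/\theta$. Also $q_*\nmid n_+tQ_1\cdots Q_h$.

\medskip
\emph{The set $G$.}
Start with $p_0$. For each $Q_i$, adjoin a free prime $p_i$ satisfying \eqref{supply} with $Q=Q_i$. Apart from $M^e$, primes exceeding $y$ now occur only in the good numerators $n_+$ and $(p_i+1)/Q_i$.

Cancel each occurrence of such a prime $Q$ by adjoining a free prime $p$ satisfying \eqref{descent}. Treat the prime factors of $p+1$ exceeding $y$ in the same way, and continue. The index $j$ falls at each step, and each numerator has at most $K$ prime factors exceeding $y$. So the process uses at most
\[
(1+h)(1+K+\dots+K^J)\le R
\]
primes. There are at least $R$ candidates at each choice, so we can take all of them distinct. The resulting set $G$ is disjoint from $\cU$. Its only reserved prime is $p_0$, and it satisfies (i).

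The number $s=g(G)M^{-e}$ involves neither $q_*$ nor any prime exceeding $y$, so $s\in\Gamma(y)$. It is the product of $1/t$ and at most $R$ other factors: $n_+$, the numbers $g(p_i)/Q_i$, and the numbers $g(p)$ arising from \eqref{descent}. By \eqref{Fgood}, \eqref{Fm} and the bound $|F(a)|\le2\gamma\log y$, the value of $F$ at each of these other factors is at most $4K\gamma\log y$. Hence
\[
f(s)-\lambda\log s=F(s)\le2\log t+4RK\gamma\log y\le\tfrac1{50}\log y.
\]
Thus (ii) holds, contrary to the choice of $M$ and $e$.
\end{proof}

\section{Reducing the exponents and the proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

For a positive rational $r$, put $\|r\|=\sum_q|v_q(r)|\log q$. A set $G$ satisfying (i) of Lemma \ref{block} will be called a \emph{$y$-block}. Since $\log g(p)\le3/p$, every $y$-block satisfies
\begin{equation}\label{size}
\|g(G)\|\ll\log y,\qquad0\le\log g(G)\ll1/y.
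\end{equation}
We say that $r$ is \emph{$y$-reduced} if $r\in\Gamma(y)$ and $|v_q(r)|\le\log^2y$ for every $q$. With $T=\log^2y$, define
\[
\Phi_y(r)=\sum_q\Bigl(\sqrt{v_q(r)^2+T^2}-T\Bigr)\log q.
\]
Then $0\le\Phi_y(r)\le\|r\|$.

\begin{lem}\label{step}
Let $y$ be large and let $\cU$ satisfy \eqref{U}. Suppose that $r\in\Gamma(y)$, $1\le r\le4$, and $r$ is not $y$-reduced. Then there is a $y$-block $G$, disjoint from $\cU$, such that $g(G)\in\Gamma(y)$ and
\[
\Phi_y(rg(G))\le\Phi_y(r)-\tfrac14\log y.
\]
\end{lem}

\begin{proof}
Put $t_q=v_q(r)/\sqrt{v_q(r)^2+T^2}$. Apply Lemma \ref{block} with $f(q)=t_q\log q$, and let $\lambda$ be the number it provides.

Since $r$ is not $y$-reduced, some $q\in\cQ(y)$ has $|t_q|>1/\sqrt2$. Since $1\le r\le4$, the exponents $v_q(r)$ for $q\in\cQ(y)$ are neither all positive nor all negative. So two of the corresponding $t_q$ differ by more than $2/3$, and there is a $q\in\cQ(y)$ with $|t_q-\lambda|>1/3$.

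Let $M$ be a power of this prime with $y<M\le y^2$, and choose $e$ so that $e(t_q-\lambda)<0$. The set $G$ from Lemma \ref{block} has $g(G)\in\Gamma(y)$ and
\begin{align*}
f(g(G))&\le e(t_q-\lambda)\log M+\lambda\log g(G)+\tfrac1{50}\log y\\
&\le-(\tfrac13-\tfrac1{50})\log y+O(1).
\end{align*}
The second derivative of $\sqrt{v^2+T^2}$ is at most $1/T$. By Taylor's theorem,
\[
\Phi_y(rg(G))-\Phi_y(r)\le f(g(G))+O(\|g(G)\|^2/T).
\]
The error term is $O(1)$ by \eqref{size}, and the lemma follows.
\end{proof}

\begin{lem}\label{reduce}
Let $y_0$ be sufficiently large, and let $y=2^jy_0$ with $j\ge0$. Let $\cU_0$ be a finite set of unreserved primes with $H(\cU_0\cap(t,t^K])\le\eps_0/2$ for all $t\ge y_0$. Suppose that
\[
r\in\Gamma(y),\qquad1\le r\le3,\qquad\|r\|\le y\log^5y.
\]
Then there is a set $\cV$ of $O(y\log^4y)$ primes in $(y_0,y^K]$, disjoint from $\cU_0$, such that $rg(\cV)$ is $y_0$-reduced. The implied constant is absolute.
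\end{lem}

\begin{proof}
We build $\cV$ in stages indexed by $t=y,y/2,\dots,y_0$. In stage $t$ we multiply the current rational by $g(G)$ for a succession of $t$-blocks $G$, until it is $t$-reduced. At every step, $\cU$ is the union of $\cU_0$ and the blocks already chosen. We first count the steps, assuming that \eqref{U} holds with $t$ in place of $y$ and that the current rational lies in $[1,4]$.

In the first stage we apply Lemma \ref{step} repeatedly. Since $\Phi_y(r)\le y\log^5y$, at most $4y\log^4y$ blocks are needed.

A later stage $t$ begins with a $2t$-reduced rational. Its norm is $O(t\log^2t)$, and the absolute values of its exponents have sum $O(t\log t)$. Apply Lemma \ref{block} with $f=0$ and $M=q$ to remove each occurrence of each prime $q\in\cQ(2t)\setminus\cQ(t)$. This takes $O(t\log t)$ blocks. By \eqref{size}, it leaves a member of $\Gamma(t)$ of norm $O(t\log^2t)$. After $O(t\log t)$ applications of Lemma \ref{step}, this becomes $t$-reduced.

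Thus stage $t$ uses $O(t\log^4t)$ primes, each exceeding $t^{1+\gamma/2}$. At any moment, the reciprocal sum of all the primes chosen is
\[
\ll\sum_{t=y_0,2y_0,\dots}t^{-\gamma/2}\log^4t,
\]
which is less than $\min(\eps_0/2,1/20)$ if $y_0$ is large. Hence the first condition in \eqref{U} persists, and the current rational stays in $[1,3e^{3/20}]\subset[1,4]$.

A reserved interval $(X,2X]$ receives primes only from stages with $t^{10}\le2X$. If there is such a stage, then $X$ is large, and the interval receives $O(X^{1/10}\log^4X)$ primes, which is at most $\sqrt X$. So the second condition in \eqref{U} persists too. By induction, our assumptions hold at every step.
\end{proof}

We now prove the two theorems together. Fix $y_0\ge w$ large enough for Lemma \ref{reduce}, and put
\[
D_0=\prod_{q\le y_0}q^{\lfloor\log^2y_0\rfloor},\qquad D=D_0^2.
\]
Every $y_0$-reduced rational has the form $d/D_0$ with $d\mid D$.

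Fix $k\ge1$. Take $t_1>y_0$ large, put $t_{i+1}=t_i^{2K}$, and consider the unreserved primes in the intervals $(t_i,t_i^{1+\eps_0/8}]$. (We may assume that $\eps_0\le1$.) Their reciprocal sum diverges, but its part in any interval $(t,t^K]$ is at most $\eps_0/4$. Some initial segment $\cA_0$ of these primes satisfies
\[
kD_0\le g(\cA_0)\le2kD_0.
\]

Put $\delta=(10C_1)^{-2}$, and let $y=2^jy_0$ be large. Choose a power of two $X\in[y^{1+\delta},4y^{1+\delta}]$ for which $(X,2X]$ is not reserved, and let
\[
\cS=\{X<p\le2X:p^2-1\in\Gamma(y)\}.
\]
The primes $\le3X$ outside $\cQ(y)$ have reciprocal sum at most $\delta+o(1)$. Lemma \ref{upper}(a) with $M=1$ and $\xi=\sqrt\delta$, together with the prime number theorem, gives $\#\cS\ge X/(2\log X)$.

Let $h=\lfloor\frac1{10}y\log^4y\rfloor$, and let $\cA_1$ be any $h$-element subset of $\cS$. Then $H(\cA_1)=o(1)$ and $\|g(\cA_1)\|\le5h\log y$. For large $y$, the sets $\cA_0$ and $\cA_1$ are disjoint and $g(\cA_0)/(kD_0)\in\Gamma(y)$. So Lemma \ref{reduce} applies with
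\[
\cU_0=\cA_0\cup\cA_1,\qquad r=\frac{g(\cU_0)}{kD_0}.
\]
Let $n$ be the product of the primes in $\cU_0\cup\cV$. It is squarefree, it has no prime factor $\le w$, and
\begin{equation}\label{final}
\frac{\sigma(n)}{\phi(n)}=kD_0\cdot rg(\cV)=kd\qquad\text{for some }d\mid D.
\end{equation}

For some absolute constant $C_2$, the integer $n$ has at most $C_2h$ prime factors, all at most $y^K$. Therefore $n\le\exp(C_2Kh\log y)$, and a given $n$ arises from at most $2^{C_2h}$ sets $\cA_1$. The number of distinct integers $n$ obtained is at least
\[
2^{-C_2h}\binom{\#\cS}h\ge\Bigl(\frac{\#\cS}{2^{C_2}h}\Bigr)^h\ge\exp\bigl(\tfrac12\delta h\log y\bigr)
\]
for large $y$. When $y$ is doubled, $h\log y$ grows by a factor of at most $3$. Hence, for all large $x$, there are at least $x^c$ such integers $n\le x$, where $c=\delta/(6C_2K)$. This proves Theorem \ref{thm1}.

There are only finitely many divisors of $D$, so one of them occurs in \eqref{final} for infinitely many $n$. As $k$ runs up to $x/D$, the resulting quotients $kd$ are at most $x$, and each comes from at most $\tau(D)$ values of $k$. This proves Theorem \ref{thm2}.

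\section{Further problems}\label{sec:further}

\begin{enumerate}
\item Theorem \ref{thm2} does not identify any particular quotient that occurs infinitely often. We expect that all of them do.
\begin{conj}
Every rational number greater than $1$ equals $\sigma(n)/\phi(n)$ for infinitely many squarefree $n$.
\end{conj}
\noindent Applied to rationals near $1$, the conjecture implies that $p^2-1$ infinitely often has an odd number of prime factors, counted with multiplicity.

\item What is the true order of the number of balanced $n\le x$? Is it $x^{1-o(1)}$?

\item Does $\phi(\sigma(n))=\phi(n)$ have infinitely many solutions (see \cite[sec.~B42]{Guy})? This asks that $\sigma(n)/\phi(n)=\prod_{q\mid\sigma(n)}q/(q-1)$, which requires exact control of the quotient.
\end{enumerate}

\bigskip
\noindent{\bf Remarks.}
Our thresholds are not effective. Lemma \ref{typeII} enters only through the lower bound \eqref{primes}. With $\cW$ replaced by $1$, that bound is also an immediate consequence of the Elliott--Halberstam conjecture for the residue class $1$. No corresponding estimate for the class $-1$ is needed.

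\end{document}
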